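# Cusp revivals for the nonlinear ILW and Smith equations, and the Hausdorff dimension of Talbot profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the cusp revival theorem of Boulton, Olver, Pelloni and Smith to a class of nonlinear equations containing the Benjamin–Ono, intermediate long wave and Smith equations. We also prove that, for data of bounded variation with a jump, the graph of the solution has Hausdorff dimension 3/2 at almost every time. Earlier results give only the upper box dimension, even for the linear Benjamin–Ono equation.

## 1. Introduction

On $\mathbb R/2\pi\mathbb Z$ consider real solutions of
$$u_t=i\omega(D)u-\partial_x(u^2),\qquad u(0)=u_0,\qquad D=-i\partial_x, \tag{1}$$
where $\omega:\mathbb Z\to\mathbb R$ is odd and
$$\omega(n)=n^2+\beta n+\alpha+O(1/n)\qquad(n\to+\infty).$$
The main examples are:

- the Benjamin–Ono equation (BO), $\omega=n|n|$;
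- the intermediate long wave equation (ILW), $\omega=n^2\coth(\delta n)-n/\delta$;
- the Smith equation, $\omega=n\sqrt{n^2+1/\delta}$, which is not known to be integrable.

After passing to a moving frame and subtracting a constant, we may assume that $\beta=0$ and that $u_0$ has mean zero.

### Previous results

Boulton, Olver, Pelloni and Smith [BOPS] proved that, at times in $2\pi\mathbb Q$, the solution of linear BO is a finite combination of translates of $u_0$ and of its Hilbert transform $\mathcal Hu_0$. They obtained approximate versions for the linear ILW and Smith equations, and conjectured that the phenomenon persists for all three nonlinear equations. Boulton, Macpherson and Pelloni [BMP] showed that for linear BO, with data of bounded variation having a jump, the graph has upper box dimension $3/2$ at almost every time.

The strongest results I know are those of Chen [C] and Boulton–Pelloni [BP]. They prove cusp revivals and upper box dimension $3/2$ for nonlinear BO. Chen also finds the exact arithmetic conditions for continuity and Hölder continuity. Both papers rest on the smoothing theorem of Gérard, Kappeler and Topalov [GKT], whose proof uses the integrability of BO.

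### New results

Write $H^{s-}=\bigcap_{\sigma<s}H^\sigma$. Then $BV\subset H^{1/2-}$, and $H^{3/2-}\subset C^\sigma$ for every $\sigma<1$. Let $P$ and $P_-$ be the projections onto strictly positive and strictly negative frequencies. Put
$$F=\partial_x^{-1}u,\qquad z=e^{-iF}Pu,\qquad c=\frac1{2\pi}\int u_0^2,\qquad \vartheta=\alpha-c,$$
where $F$ has mean zero.

**Theorem 1 (nonlinear cusp revivals).** *Let $u_0\in H^{1/2-}$. For every $\sigma<3/2$,*
$$z(t)-e^{it(D^2+\vartheta)}z(0)\in C(\mathbb R;H^\sigma). \tag{2}$$
*At $t=2\pi p/q$, with $x_j=2\pi j/q$,*
$$u(t,x)=\sum_{j=0}^{q-1}\Big[\operatorname{Re}\Gamma_j(x)\,u_0(x-x_j)-\operatorname{Im}\Gamma_j(x)\,(\mathcal Hu_0)(x-x_j)\Big]+r(x), \tag{3}$$
*where $r,\Gamma_j\in H^{3/2-}$ and*
$$\Gamma_j(x)=G_j\,e^{i[\vartheta t+F(t,x)-F(0,x-x_j)]},\qquad G_j=\frac1q\sum_{m=0}^{q-1}e^{2\pi i(pm^2+jm)/q}.$$

For BO this is essentially contained in [GKT, C, BP]. For ILW and Smith it settles the remaining cases of the conjecture in [BOPS], with the same regularity of the remainder as is known for BO.

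**Theorem 2 (Hausdorff dimension).** *Let $u_0\in BV$ have at least one jump, and let $u$ solve (1) or its linearisation. For almost every $t$, the graph of $u(t,\cdot)$ over every Borel set of positive measure has Hausdorff dimension, lower box dimension and upper box dimension all equal to $3/2$.*

*If $u_0$ is moreover piecewise absolutely continuous with its jumps in $2\pi\mathbb Q$, this holds whenever $\tau=t/2\pi$ is irrational and its partial quotients $a_i$ satisfy*
$$\sup_k\frac1k\sum_{i=1}^k a_i^{1/4}<\infty. \tag{D1}$$

Thus, for the Riemann problem of [BOPS], the conclusion holds at every quadratic irrational $\tau$. To my knowledge, Theorem 2 is new even for linear BO with a step datum.

The idea behind Theorem 2 is as follows. A Galilean shift moves the cut-off frequency of $P$, and on small spatial scales this adds a linear function to the profile. The blow-ups of the profile are therefore invariant in law under small linear drifts. This forces their level sets to be small, and hence the graph to be large.

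The passage between scales follows the local entropy method of Furstenberg and Hochman–Shmerkin [HS]. The comparison of nearby projections is in the spirit of Ratner's drift arguments and of Wu [W]. Galilean shifts are used for a different purpose in [C]. Theorem 1 uses Tao's gauge [T] and normal forms, as in the nonlinear smoothing approach of Erdoğan–Tzirakis [ET].

## 2. Proof of Theorem 1

Write (1) as $u_t=\mathcal Hu_{xx}-(u^2)_x+Au$, where $A$ has the bounded symbol $i(\omega(n)-n|n|)$. By Gassot–Laurens [GL], this equation is globally well posed in $H^s$ for $-1/2<s<0$. In particular, $u$ is the limit in $C([-T,T];H^{-1/4})$ of the smooth solutions whose data are the Fourier truncations of $u_0$. We first work with smooth solutions. Their mean and $L^2$ norm are conserved.

### 2.1 Sobolev bounds

For $0<s<1/2$ we claim
$$\sup_{|t|\le T}\|u(t)\|_{H^s}\le C(s,T,\|u_0\|_2)\,\|u_0\|_{H^s}. \tag{4}$$
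We adapt the argument given in [GL] for $s<0$. Put $u_+=Pu$, and define $\Lambda f=Df-(1-P_-)(uf)+\kappa_0f$ on the Hardy space. If $\kappa_0$ is large in terms of $\|u_0\|_2$, then $\Lambda\ge1$ and $\|\Lambda f\|_2\asymp\|f\|_{H^1}$. By interpolation, $\|\Lambda^\sigma f\|_2\asymp\|f\|_{H^\sigma}$ for $0\le\sigma\le1$.

With $m_\kappa=(\Lambda+\kappa)^{-1}u_+$, we have
$$E_s:=\langle\Lambda^{2s}u_+,u_+\rangle=c_s\int_0^\infty\big(\|u_+\|_2^2-\kappa\langle m_\kappa,u_+\rangle\big)\kappa^{2s-1}\,d\kappa .$$
The BO flow conserves $\langle m_\kappa,u_+\rangle$ [KLV; GL, §4], so only $Au$ contributes to the time derivative:
$$E_s'=2\operatorname{Re}\langle\Lambda^{2s}u_+,Au_+\rangle-c_s\int_0^\infty\langle (Au)m_\kappa,m_\kappa\rangle\,\kappa^{2s}\,d\kappa .$$
The first term is $O(E_s)$. So is the second, because
$$|\langle (Au)m_\kappa,m_\kappa\rangle|\lesssim\|m_\kappa\|_4^2\lesssim\|\Lambda^{1/4}m_\kappa\|_2^2,\qquad \int_0^\infty\frac{\lambda^{1/2}\kappa^{2s}}{(\lambda+\kappa)^2}\,d\kappa\lesssim\lambda^{2s}\quad(\lambda\ge1).$$
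Gronwall's inequality gives (4).

### 2.2 The gauged equation

We write $f=O(H^{s-})$ if, for each $\sigma<s$, the norm $\sup_{|t|\le T}\|f\|_{H^\sigma}$ is bounded in terms of $T$ and some $\|u_0\|_{H^{s'}}$ with $s'<1/2$. Subscripts denote Fourier coefficients. We use two product rules.

**(P1)** $H^{1/2-}$ and $H^{3/2-}$ are algebras, and $H^{3/2-}\cdot H^{-1/2-}\subset H^{-1/2-}$.

**(P2)** If $s>0$, $f\in H^{s-}$ and $h\in H^{1/2-}$, then the sequence $\sum_{|k|\ge|n|/2}|f_k||h_{n-k}|$ defines an element of $H^{s-}$.

The first is the standard Sobolev product rule. For the second, use $\langle n\rangle^\sigma\lesssim\langle k\rangle^{\sigma+\varepsilon}\langle n-k\rangle^{-\varepsilon}$, the summability of $\langle k\rangle^{-\varepsilon}|h_k|$, and Young's inequality.

Put $g=e^{-iF}$ and $V=AF$. Both are $O(H^{3/2-})$, and $z=gu_+=O(H^{1/2-})$. Since $g_x=-ig(u_+ +\bar u_+)$, (P2) gives
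$$(1-P)z=O(H^{3/2-}),\qquad P(g\bar u_+)=O(H^{3/2-}),\qquad Pg_x=-iPz+O(H^{3/2-}). \tag{5}$$

From (1) and $F_t=\mathcal Hu_x-u^2+c+V$ we obtain
$$(\partial_t+i\partial_x^2)u_+=-\partial_x\big(u_+^2+2P|u_+|^2\big)+Au_+,\qquad(\partial_t+i\partial_x^2)g=(2\partial_x\bar u_+-ic-iV)g.$$
Let $\mathcal L=\partial_t+i\partial_x^2-i\vartheta$. Using $2u\,\partial_xu_+ +2u_+\partial_x\bar u_+=\partial_x(u_+^2+2|u_+|^2)$ and $|u_+|=|z|$, we find
$$f:=\mathcal Lz=2g\,\partial_xP_-|z|^2-iVz+g(A-i\alpha)u_+ . \tag{6}$$
The last term is $O(H^{3/2-})$ by the hypothesis on $\omega$. For $n\ge1$, the $n$th coefficient of the first term is $-2i\sum_{m\ge1}m\,g_{n+m}(|z|^2)_{-m}$. Hence (P1) and (P2) give
$$f=O(H^{-1/2-}),\qquad Pf=O(H^{1/2-}). \tag{7}$$

By (5) and (P2), we may replace $g_{n+m}$ by $-z_{n+m}/(n+m)$ with error $O(H^{3/2-})$. Thus for $n\ge1$,
$$f_n=2i\sum_{m\ge1,\ l\ne n}\frac m{n+m}z_{n+m}z_l\overline{z_{l+m}}\;-\;i\sum_{0<|k|<n/2}V_kz_{n-k}+O(H^{3/2-}). \tag{8}$$
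The omitted terms $l=n$ are bounded by $2|z_n|n^{-2s}\|z\|_{H^s}^2$ for every $0<s<1/2$. The omitted terms $|k|\ge n/2$ are covered by (P2), and $V_0=0$.

### 2.3 Normal form

For $0<|k|<n/2$ put $\Omega=k|k|+(n-k)^2-n^2$. This equals $-2k(n-k)$ if $k>0$ and $-2nk$ if $k<0$, so $|\Omega|\ge n$. For $n\ge1$ define
$$\mathcal T_n=\sum_{m\ge1,\ l\ne n}\frac{z_{n+m}z_l\overline{z_{l+m}}}{(n+m)(n-l)},\qquad \mathcal S_n=-\sum_{0<|k|<n/2}\frac{V_kz_{n-k}}{\Omega}.$$
Note that $(n+m)^2+l^2-(l+m)^2-n^2=2m(n-l)$. Therefore $\mathcal L(\mathcal T+\mathcal S)$ consists of the two explicit terms of (8), together with error terms. Each error term is obtained from $\mathcal T$ or $\mathcal S$ by replacing one factor $z$ by $f$, or by replacing $V$ by
$$V_t-\mathcal HV_{xx}=A(c-u^2+V)=O(H^{1/2-}).$$

By (P1), (7), $|\Omega|\ge n$ and $n-k\ge1$, both $\mathcal S$ and its error terms are $O(H^{3/2-})$.

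For $\mathcal T$, set $h_k=|z_k|+|f_k|$ if $k\ge1$, and $h_k=|z_k|+|f_k|/(1+|k|)$ if $k\le0$. Then $h=O(H^{1/2-})$ by (7). If $l\le0$, then $|n-l|\ge1+|l|$. If $l+m\le0$, then $|n-l|\ge1+|l+m|$. So $\mathcal T_n$ and each of its error terms are bounded by
$$\sum_{m\ge1}\frac{h_{n+m}}{n+m}\sum_lh_lh_{l+m},$$
which is $O(H^{3/2-})$ by (P1) and (P2).

We have shown that $\mathcal L(Pz-\mathcal T-\mathcal S)=O(H^{3/2-})$. Duhamel's formula and (5) give $z(t)-e^{it(D^2+\vartheta)}z(0)=O(H^{3/2-})$.

By (4) and interpolation, the smooth approximations converge to $u$ in $C([-T,T];L^2)$. The corresponding remainders converge in that space and are bounded in every $H^\sigma$ with $\sigma<3/2$. Interpolating again proves (2).

Formula (3) now follows from three identities: $u=2\operatorname{Re}(e^{iF}z)$, $2Pu_0=u_0+i\mathcal Hu_0$, and $e^{2\pi ipn^2/q}=\sum_jG_je^{-inx_j}$. ∎

## 3. Reduction of Theorem 2

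By (2) and (5), at every time
$$u(t)=\operatorname{Re}\big(\gamma\, e^{itD^2}Ph\big)+r,\qquad h=2e^{-iF(0)}u_0,\quad\gamma=e^{i(F(t)+\vartheta t)}, \tag{9}$$
with $\gamma,r\in H^{3/2-}$. For the linear equation, (9) holds with $h=2u_0$ and $\gamma=e^{i\alpha t}$. In both cases $h\in BV$ is independent of $t$, and the singular part of $h'$ is that of $u_0'$ times a nonvanishing continuous function.

From now on we work on $\mathbb R/\mathbb Z$. We write $e(x)=e^{2\pi ix}$ and $\|x\|=\operatorname{dist}(x,\mathbb Z)$. For a measure, $\|\mu\|$ denotes its total variation.

Fix an irrational $\tau$. For $\xi\in\mathbb R/\mathbb Z$ let
$$\mathcal E(\xi,C,L)=\big\{j\in\mathbb N:\ \|2\tau k-\xi\|\le C4^{-j}\text{ for some integer }|k|\le4^j/L\text{ with }(k,\xi)\ne(0,0)\big\}.$$
Call $\xi$ *nonresonant* if, for every $C$, the upper density of $\mathcal E(\xi,C,L)$ tends to $0$ as $L\to\infty$. For a finite complex measure $\mu$ with singular part $\mu_s$, consider the following condition.

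**(D2)** Every element of the group generated by the atoms of $\mu$ is nonresonant, and $y-y'$ is nonresonant for $|\mu_s|\otimes|\mu_s|$-almost every $(y,y')$.

**Theorem 3.** *Let $\mu$ have an atom, and assume (D1) and (D2). Put*
$$v(x)=\sum_{\ell\ge1}\frac{\hat\mu(\ell)}{2\pi i\ell}\,e(\tau\ell^2+\ell x),\qquad u=\operatorname{Re}(\gamma v)+r,$$
*where $|\gamma|=1$, $r$ is real, and $\gamma,r\in C^{3/4}$. Then $u\in C^\kappa$ for all $\kappa<1/2$. The graph of $u$ over any Borel set of positive measure has Hausdorff dimension at least $3/2$.*

The graph of a $C^\kappa$ function has upper box dimension at most $2-\kappa$. So Theorem 2 follows from (9), Theorem 3 with $\mu=h'$, and the next lemma. Put
$$\rho_j=2^{-j}\sup\Big|\sum_{\ell\in I}e(\tau\ell^2+\ell x)\Big|,$$
where the supremum is over all $x$ and all intervals $I$ of at most $4^j$ integers.

**Lemma 4.** *(i) Under (D1), $\sum_{j\le n}\rho_j=O(n)$, and every rational $\xi$ is nonresonant.*

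*(ii) For fixed $\mu$, (D1) and (D2) hold for almost every $\tau$.*

*Proof.* (i) Let $q_i$ be the denominators of the convergents of $\tau$. Only $O(n)$ of them are at most $4^n$. The classical Hardy–Littlewood estimate bounds a quadratic sum of length $N$ by $O(Nq_i^{-1/2}+q_i^{1/2})$, for every $i$ and uniformly in $x$ (see [FJK] or [BMP]). For $q_i\le4^j<q_{i+1}$ it gives
$$\rho_j\lesssim\min\big(4^j/q_i,\ q_{i+1}/4^j\big)^{1/2}.$$
The sum over these $j$ is $O(a_{i+1}^{1/4})$, which proves the first claim.

Suppose $j\in\mathcal E(0,C,L)$ with witness $k$, and choose $i$ with $q_i\le2|k|<q_{i+1}$. By best approximation, $1/(2q_{i+1})\le\|2k\tau\|\le C4^{-j}$. Hence $Lq_i/2\le4^j\le2Cq_{i+1}$. For each $i$ there are $O((Ca_{i+1}/L)^{1/4})$ such $j$, so $0$ is nonresonant.

If $\xi\ne0$ has denominator $d$, then $\mathcal E(\xi,C,L)\subset\mathcal E(0,dC,L/d)$ up to a finite set. So $\xi$ is nonresonant too.

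(ii) Condition (D1) holds almost everywhere by the ergodic theorem for the Gauss map. Now fix an irrational $\xi$. We apply the theorem of Frączek, Shi and Ulcigrai [FSU, Theorem 2.1] to the curve $s\mapsto(s,-\xi)$, which meets every rational line in a null set. It states that, for almost every $s=2\tau$, the affine lattices
$$\{(N(sk+p-\xi),\,k/N):k,p\in\mathbb Z\},\qquad N\ge1,$$
equidistribute, with respect to $dN/N$, in the space of unimodular affine lattices.

If $j\in\mathcal E(\xi,C,L)$, the lattice meets $[-C,C]\times[-4/L,4/L]$ for all $N\in[4^{j-1},4^j]$. The affine lattices meeting this rectangle form a closed set whose Haar measure is at most the area $16C/L$. So each fixed $\xi$ is nonresonant for almost every $\tau$. Countability and Fubini's theorem give (D2). ∎

## 4. Random functions invariant under small drifts

We write $\mathsf H$ for Shannon entropy, and $o_P(1)$ for a quantity tending to $0$ in probability.

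**Proposition 5.** *Let $U$ be a random real function on $[0,1]$ with $\mathbb E\|U\|_{C^\kappa}<\infty$ for all $\kappa<1/2$. Suppose that the same probability space carries random continuous functions $U_{k,a}$ and $b_k$, for $k\ge1$ and $0<a<1$, such that:*

1. *each $U_{k,a}$ has the law of $U$;*
2. *the law of $b_k$ does not depend on $k$, and $b_k\not\equiv0$ almost surely;*
3. *for each $a$, $\ \sup_y|2^k(U_{k,a}(y)-U(y))-b_k(a)y|=o_P(1)$ as $k\to\infty$.*

*Let $Y$ be independent and uniform on $[0,1]$, and put $D_m=\lfloor4^mY\rfloor$. Then*
$$\limsup_{m\to\infty}\frac1m\,\mathsf H(D_m\mid U,U(Y))\le\log2 .$$

*Proof.* In this proof $\omega$ denotes the sample point of the original space. Put $Z=U(Y)$. Since $Y$ is independent of $\omega$, we have $\mathsf H(D_m\mid U,Z)=\mathsf H(D_m\mid\omega,Z)$.

*Step 1: conditional expectations converge.* Fix $a$. Let $\Pi$ and $\Pi_k$ be the conditional expectations given $(\omega,Z)$ and $(\omega,U_{k,a}(Y))$ respectively. Put $w=Y-\Pi Y$.

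The products $g(\omega)\phi(Z)$, with $g$ bounded and $\phi$ bounded and continuous, span a dense subspace of the range of $\Pi$. Since $U_{k,a}\to U$ in probability, it follows that $\Pi_k\Pi Y\to\Pi Y$ in $L^2$. Hence
$$\|\Pi_kY\|_2^2=\|\Pi_k\Pi Y\|_2^2+2\langle\Pi_k\Pi Y,w\rangle+\|\Pi_kw\|_2^2=\|\Pi Y\|_2^2+\|\Pi_kw\|_2^2+o(1).$$
By hypothesis 1, $\|\Pi_kY\|_2=\|\Pi Y\|_2$. Therefore $\|\Pi_kw\|_2\to0$.

*Step 2: asymptotic translation invariance.* Let $\sigma^2(\omega,Z)=\Pi(w^2)=\Pi(Yw)$ be the conditional variance of $Y$. For fixed $\omega$, let $\nu$ be the law of $Z$, and put
$$\Delta_k=\sup\Big\{\Big|\int\Phi'(2^kz)\,\sigma^2\,d\nu(z)\Big|:\ |\Phi|,|\Phi'|,|\Phi''|\le1\Big\}.$$
Fix $l$ and $a$, and put $b=2^{-l}b_k(a)$. Uniformly in $\Phi$,
$$\int_0^1\Phi(2^{k-l}U)\,w\,dy=0,\qquad\Big|\int_0^1\Phi(2^{k-l}U_{k,a})\,w\,dy\Big|\le\int_0^1|\Pi_kw|\,dy=o_P(1).$$
Also $2^{k-l}U_{k,a}(y)=2^{k-l}U(y)+by+o_P(1)$ and $|w|\le1$. Taylor's formula therefore gives
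$$|b|\,\Delta_{k-l}\le b^2+o_P(1).$$

Let $\varepsilon>0$. By hypothesis 2 there are a constant $K$ and a finite set of values of $a$ with the following property: for every $k$, with probability at least $1-\varepsilon$, one of these values satisfies $K^{-1}\le|b_k(a)|\le K$. Thus $\limsup_k\mathbb P(\Delta_k>2K2^{-l})\le\varepsilon$ for every $l$. So $\Delta_k\to0$ in probability.

*Step 3: entropy growth.* Let $\nu'$ be the restriction of $\nu$ to $\{\sigma>0\}$, and let $p$ be its mass. Put $h_k=-\sum_I\nu'(I)\log\nu'(I)$, summed over dyadic intervals of length $2^{-k}$. We claim that $h_{k+1}-h_k\to p\log2$ in probability. By the subsequence principle, it suffices to prove this for fixed $\omega$, along any sequence on which $\Delta_k\to0$.

Let $\phi_k$ be bounded in $C^1(\mathbb R)$, with integral zero on each interval $[i,i+1]$, $i\in\mathbb Z$. The primitives $\Phi_k(s)=\int_0^s\phi_k$ are bounded in $C^2$. For $\chi\in C_c^\infty$, testing $\Delta_k$ with $\Phi_k(s)\chi(2^{-k}s)$ shows that $\int\phi_k(2^kz)\chi\sigma^2\,d\nu\to0$. The measures $\chi\sigma^2\nu$ approximate $\nu'$ in total variation, so
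$$\int\phi_k(2^kz)\,d\nu'(z)\to0. \tag{10}$$

First apply (10) to a periodic bump around $\frac12\mathbb Z$, minus its mean. This gives
$$\limsup_k\nu'\{z:\operatorname{dist}(2^kz,\tfrac12\mathbb Z)\le\eta\}=O(\eta).$$
Next take $\phi_k$ to be, on each $[i,i+1]$, the Haar function with an arbitrary sign, smoothly cut off within $\eta$ of $\frac12\mathbb Z$. Choosing the signs suitably and letting $\eta\to0$, we obtain
$$\sum_I|\nu'(I^-)-\nu'(I^+)|\to0,$$
where $I^\pm$ are the halves of $I$. This proves the claim. Since $0\le h_{k+1}-h_k\le\log2$ and $h_0\ge0$, it follows that
$$\liminf_m\frac{\mathbb Eh_m}m\ge\mathbb P(\sigma>0)\log2 .$$

*Step 4: conclusion.* The event $G=\{\sigma>0\}$ is determined by $(\omega,Z)$. On its complement, $Y$ is also determined by $(\omega,Z)$. With $Z_m=\lfloor2^mZ\rfloor$, we get
$$\begin{aligned}\mathsf H(D_m\mid\omega,Z)&\le\mathbb P(G)\,\mathsf H(D_m\mid\omega,Z_m,G)\\&=\mathbb P(G)\big[\mathsf H(D_m\mid\omega,G)+\mathsf H(Z_m\mid\omega,D_m,G)-\mathsf H(Z_m\mid\omega,G)\big]\\&\le2m\,\mathbb P(G)\log2+\mathbb E\log\big(2+2^{(1-2\kappa)m}\|U\|_{C^\kappa}\big)-\mathbb Eh_m+1 .\end{aligned}$$
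Divide by $m$, use Step 3, and let $\kappa\uparrow1/2$. ∎

## 5. Proof of Theorem 3

### 5.1 Blow-ups and Galilean shifts

Throughout this section $N=4^j$. Define
$$S_j(x;f)=N^{-1/2}\sum_\ell\hat\mu(\ell)\,e(\tau\ell^2+\ell x)f(\ell/N),\qquad\psi_y(\xi)=\mathbf 1_{\xi>0}\int_0^ye(\xi s)\,ds.$$
Define two elements of $C[0,1]$ by
$$W_j(x)(y)=S_j(x;\psi_y)=2^j\big(v(x+y/N)-v(x)\big),\qquad B_j(x)(a)=S_j(x;\mathbf 1_{(0,a]}).$$
The formula for $B_j$ is used at $a\in N^{-1}\mathbb Z$, and $B_j$ is linear between these points. A superscript indicates that $\mu$ is replaced by another measure.

By partial summation, the part of $v$ with $4^{i-1}<\ell\le4^i$ is $O(\|\mu\|2^{-i}\rho_i)$. Its derivative is at most $\|\mu\|2^i\rho_i$, and so is the derivative of the part with $\ell\le4^i$. Since $\rho_i=O(i)$, we get $u,v\in C^\kappa$ for all $\kappa<1/2$. We also get, for any finite measure $\nu$,
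$$\sup_x\|W_j^\nu(x)\|_{C^\kappa}\lesssim\|\nu\|R_{j,\kappa},\qquad R_{j,\kappa}=\sum_{i\ge0}2^{-(1-2\kappa)i}\rho_{j+i}. \tag{11}$$
Directly from the definition of $\rho$,
$$|B_j(x)(a)-B_j(x)(a')|\lesssim\|\mu\|2^{-i}\rho_{j-i}\qquad\text{if }|a-a'|\le4^{-i},\ 0\le i\le j. \tag{12}$$
By Lemma 4, the averages of $R_{j,\kappa}$ and of $\rho_{j-i}$ over $n\le j<2n$ are bounded, uniformly in $n\ge i$.

For $W,B\in C[0,1]$ vanishing at $0$, and $0\le a\le1$, put
$$W^{>a}(y)=W(y)-\int_0^a\psi_y\,dB,\qquad M_a(W,B)(y)=\int_0^ye(-as)\,dW^{>a}(s).$$
Both integrals are defined by integration by parts. The map $(a,W,B)\mapsto M_a(W,B)$ is continuous. Since $\psi_y(0+)=y$ and $\psi_y'$ is bounded on $(0,1]$,
$$\sup_y\big|M_a(W,B)(y)-W(y)+B(a)y\big|\lesssim a\,(\|W\|_\infty+\|B\|_\infty). \tag{13}$$

Let $0\le k\le N$ be an integer, and put $\mu_k=e(-k\,\cdot)\mu$. Up to an interpolation error $O(N^{-1/2})$, the value $M_{k/N}(W_j(x),B_j(x))(y)$ equals
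$$S_j\big(x;\psi_y(\cdot-k/N)\big)=e(\tau k^2+kx)\,W_j^{\mu_k}(x+2\tau k)(y).$$
This identity is the substitution $\ell\mapsto\ell+k$. By (11),
$$\big\|M_{k/N}(W_j(x),B_j(x))-e(\tau k^2+kx)W_j(x+2\tau k)\big\|_\infty\lesssim\|\mu_k-\mu\|R_{j,1/4}+N^{-1/2}. \tag{14}$$

**Lemma 6.** *Let $\mu$ be purely atomic and satisfy (D2). Let $0<a<1$ and $\varepsilon>0$. There is $L$ such that, for all $j$ outside a set of upper density at most $\varepsilon$, some integer $k$ satisfies*
$$|k/N-a|\le\varepsilon,\qquad\|2\tau k\|\le L/N,\qquad\|\mu_k-\mu\|\le\varepsilon .$$

*Proof.* Choose atoms $x_1,\dots,x_d$ and $0<\eta<\varepsilon$ such that $\max_i\|kx_i\|\le\eta$ implies $\|\mu_k-\mu\|\le\varepsilon$. Let $\Lambda\subset\mathbb R^{d+2}$ be the lattice of vectors
$$\Big(\frac k{\eta N},\ \frac{N(2\tau k-p)}L,\ \Big(\frac{kx_i-p_i}\eta\Big)_{i\le d}\Big),\qquad k,p,p_i\in\mathbb Z.$$
It suffices that $z=(a/\eta,0,\dots,0)$ lie within distance $1$ of $\Lambda$.

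Suppose it does not. Khintchine's transference theorem (see [H]) provides a nonzero vector $w$ of the dual lattice with $\|w\cdot z\|\ge c_d|w|\operatorname{dist}(z,\Lambda)$, where $c_d>0$ depends only on $d$. Thus $|w|\le C_0:=1/(2c_d)$, and the first coordinate of $w$ is nonzero. Dual vectors have the form
$$w=\Big(\eta N\big(s-2\tau r-\textstyle\sum r_ix_i\big),\ Lr/N,\ (\eta r_i)_{i\le d}\Big),\qquad s,r,r_i\in\mathbb Z.$$
Put $\xi=-\sum r_ix_i$. Then $|r_i|\le C_0/\eta$, $|r|\le C_0N/L$, and $0<|s-2\tau r+\xi|\le C_0/(\eta N)$.

For large $j$ this implies $j\in\mathcal E(\xi,C_0/\eta,L/C_0)$. Here $\xi$ belongs to a finite set of nonresonant points that does not depend on $L$. Now take $L$ large. ∎

### 5.2 Random points and scales

Suppose, for a contradiction, that the graph over some set $E$ of positive measure has Hausdorff dimension less than $3/2-\varepsilon_0$, where $\varepsilon_0>0$. Then it has covers by arbitrarily small 4-adic squares with $\sum(\text{side})^{3/2-\varepsilon_0}\le1$. Since $\sum n^{-2}<\infty$, there are infinitely many $n$ for which at most $4^{(3/2-\varepsilon_0)n}$ squares of side $4^{-n}$ cover the graph over a set of measure at least $n^{-2}$.

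Intersect that set with a suitable interval of length $1/n$, to get a set $A_n$ with $|A_n|\ge n^{-3}$. Along a subsequence, these intervals converge to a point $x_*$. Multiplying $\mu$ and dividing $\gamma$ by $\gamma(x_*)$, we may assume $\gamma(x_*)=1$. All limits in $n$ are taken along this subsequence or further ones.

Take independent uniform random variables
$$X\in A_n,\qquad j\in\{n,\dots,2n-1\},\qquad\zeta\in\mathbb R/\mathbb Z.$$
A set of scales of upper density $\varepsilon$ contains $j$ with probability at most $2\varepsilon+o(1)$. Let $J_i$ be the arc containing $X$ in the partition of the circle by $\zeta+4^{-i}\mathbb Z$. Since $X$ has density at most $n^3$, the nondecreasing sequence $d_i=i\log4-\mathsf H(J_i\mid\zeta)$ satisfies
$$0\le d_i\le3\log n. \tag{15}$$

**Lemma 7.** *Let $\Phi_j$ be functions on the circle and $\lambda_j$ real numbers, possibly depending on $n$, with $|\Phi_j|,|\lambda_j|\le K$. Suppose that*
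$$|\Phi_j(x)-\Phi_j(x')|\le K_j(N|x-x'|)^{1/4}\quad\text{for }|x-x'|\le1/N,\qquad\mathbb EK_j=O(1).$$
*Then*
$$\mathbb E_j\big|\mathbb E_X\Phi_j(X+\lambda_j/N)-\mathbb E_X\Phi_j(X)\big|\to0 .$$

*Proof.* Fix $R$. By (15), $\mathbb E(d_{j+R}-d_{j-R})\le6Rn^{-1}\log n\to0$. This quantity is the mean relative entropy, with respect to the uniform law, of $J_{j+R}$ given $(j,\zeta,J_{j-R})$. By Pinsker's inequality, we may replace $X$ in both terms by a uniform point of $J_{j-R}$, with mean error $o(1)+O(4^{-R/4})$. Translating that uniform point by $\lambda_j/N$ changes the expectation by $O(K^24^{-R})$. Let $R\to\infty$. ∎

By (11), the lemma applies to $\Phi_j(x)=f(W_j^\nu(x))$ for any bounded Lipschitz $f$ on $C[0,1]$. It also applies to $\min(1,|S_j^\nu(x;f)|)$ for $f\in C_c^\infty$, since this function has Lipschitz constant $O(N\rho_j)$.

Fix a Schwartz function $\phi\ge0$ with $\int\phi=1$ and $\operatorname{supp}\hat\phi\subset[-1,1]$. The next lemma is a local form of Wiener's theorem on atoms.

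**Lemma 8.** *Let $|\nu|\le|\mu|$, $f\in C_c^\infty(\mathbb R)$ and $\varepsilon>0$. If $L$ is large enough, then with probability at least $1-\varepsilon-o(1)$,*
$$\sup_x\Big|\int|S_j^\nu(x+Ls/N;f)|^2\phi(s)\,ds-\|f\|_2^2\sum_y|\nu\{y\}|^2\Big|\le\varepsilon .$$

*Proof.* The integral equals $\iint\mathcal K\,d\nu(y)\,d\bar\nu(y')$, where, with $\xi=y-y'$,
$$\mathcal K=\sum_{|k|\le N/L}\hat\phi\Big(\!-\frac{kL}N\Big)e\big(\tau k^2+k(x-y)\big)\,\frac1N\sum_\ell f\Big(\frac{\ell+k}N\Big)\overline{f\Big(\frac\ell N\Big)}\,e\big(\ell(2\tau k-\xi)\big).$$
The term with $(k,\xi)=(0,0)$ tends to $\|f\|_2^2$. By two summations by parts, every term is $O((1+N\|2\tau k-\xi\|)^{-2})$.

Suppose $j\notin\mathcal E(0,1,L/2)$, which has probability close to $1$ when $L$ is large. Then the points $2\tau k$ in the sum are $1/N$-separated. So the terms with $(k,\xi)\ne(0,0)$ sum to $O(1)$, and to $O(1/C)$ if also $j\notin\mathcal E(\xi,C,L)$. The supremum in the lemma is therefore at most a constant times
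$$o(1)+C^{-1}+(|\mu|\otimes|\mu|)\{(y,y'):j\in\mathcal E(y-y',C,L)\}.$$

For fixed $C$, the mean of the last term tends to $0$ as $n\to\infty$ and then $L\to\infty$. For $|\mu_s|\otimes|\mu_s|$ this follows from (D2), Fatou's lemma and dominated convergence. Under the rest of $|\mu|\otimes|\mu|$, the distribution of $y-y'$ is absolutely continuous, and the set $\{\xi:j\in\mathcal E(\xi,C,L)\}$ has length at most $4C/L+o(1)$. Choose $C$ large, then $L$, and apply Markov's inequality. ∎

**The atomless part is negligible.** Let $\mu_c$ be the atomless part of $\mu$. Apply Lemma 7 with $\lambda_j=Ls$ and integrate against $\phi(s)\,ds$. Together with Lemma 8, this gives $S_j^{\mu_c}(X;f)=o_P(1)$ for every $f\in C_c^\infty$.

With smooth cut-offs, split $\psi_y$ into such an $f$, a piece supported in $(0,4^{-i}]$, and a piece supported in $[4^i,\infty)$. By partial summation, the last two pieces contribute
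$$O\Big(2^{-i}\rho_{j-i}+\sum_{l\ge i}2^{-l}\rho_{j+l}\Big),$$
whose mean is $O(2^{-i})$ for large $n$. Hence $W_j^{\mu_c}(X)(y)=o_P(1)$ for each $y$. By (11) and Lemma 7,
$$\|W_j^{\mu_c}(X+\lambda/N)\|_\infty=o_P(1)\qquad\text{for each fixed }\lambda. \tag{16}$$
From now on, $S_j$, $W_j$ and $B_j$ are formed with the atomic part of $\mu$.

### 5.3 The limit process

By (11) and (12), the pairs $(W_j(X),B_j(X))$ are tight in $C[0,1]^2$. Pass to a subsequence along which they converge in law to $(W,B)$. By Fatou's lemma, $\mathbb E\|W\|_{C^\kappa}<\infty$ for all $\kappa<1/2$. Let $\theta$ be independent of $(W,B)$ and uniform on $[0,1]$.

**Lemma 9.** *(a) For each $k\ge1$, the function $2^kB(4^{-k}\,\cdot)$ has the law of $B$.*

*(b) $B\not\equiv0$ almost surely.*

*(c) For $0<a<1$, the functions $W$, $e(\theta)W$ and $e(\theta)M_a(W,B)$ have the same law.*

*Proof.* (a) We have $2^kB_j(x)(4^{-k}a)=B_{j-k}(x)(a)$. The laws of $j$ and $j-k$ differ by $O(k/n)$ in total variation.

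(b) Take a nonzero $f\in C_c^\infty((0,1))$. Partial summation gives
$$|S_j(x+s/N;f)|\lesssim(1+|s|)\|B_j(x)\|_\infty.$$
Since $\mu$ has an atom, Lemma 8 shows that for each small $\varepsilon$ there is $L$ such that $\|B_j(X)\|_\infty\gtrsim1/L$ with probability at least $1-\varepsilon-o(1)$. Hence $\mathbb P(B\equiv0)\le\varepsilon$.

(c) Let $f$ be bounded and Lipschitz on $C[0,1]$. For $l\in\mathbb Z$ put $f_l(W)=\int_0^1f(e(s)W)e(-ls)\,ds$, so that $f_l(e(s)W)=e(ls)f_l(W)$. Take $k=k(j)$ from Lemma 6, with $\varepsilon<\min(a,1-a)$, and discard the exceptional scales. By (14) and Lemma 7,
$$\mathbb Ef_l(W_j(X))=\mathbb E\Big[e\big(-l(\tau k^2+kX)\big)\,f_l\big(M_{k/N}(W_j(X),B_j(X))\big)\Big]+O(\varepsilon)+o(1). \tag{17}$$

For $l=0$, let $n\to\infty$ and then $\varepsilon\to0$. By tightness and the continuity of $M$, we get $\mathbb Ef_0(W)=\mathbb Ef_0(M_a(W,B))$. So $e(\theta)W$ and $e(\theta)M_a(W,B)$ have the same law.

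It remains to show that $\mathbb Ef_l(W)=0$ for $l\ne0$, since then $s\mapsto\mathbb Ef(e(s)W)$ is constant. Fix $R$ and a small $a$. Apply (17) to $a,2a,\dots,Ra$ with $\varepsilon=a/4$, obtaining integers $k_1,\dots,k_R$. By (12) and (13), replacing $M_{k_r/N}(W_j,B_j)$ by $W_j$ causes an error that tends to $0$ with $a$. Averaging over $r$ gives
$$|\mathbb Ef_l(W)|\le\|f\|_\infty\limsup_n\mathbb E\Big|\frac1R\sum_{r=1}^Re\big(-l(\tau k_r^2+k_rX)\big)\Big|+o_{a\to0}(1).$$

For $r\ne r'$, the integer $h=l(k_r-k_{r'})$ satisfies $aN/2\le|h|\le|l|N$. Lemma 7, applied to $e(hx)$ and the shift $1/(2h)$, gives $\mathbb E_j|\mathbb E_Xe(hX)|\to0$. By Cauchy–Schwarz, the limsup above is at most $R^{-1/2}$. Let $a\to0$ and then $R\to\infty$. ∎

Now put
$$U=\operatorname{Re}\big(e(\theta)W\big),\qquad U_{k,a}=\operatorname{Re}\big(e(\theta)M_{4^{-k}a}(W,B)\big),\qquad b_k(a)=-\operatorname{Re}\big(e(\theta)2^kB(4^{-k}a)\big).$$
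By Lemma 9 and (13), these satisfy the hypotheses of Proposition 5. Moreover, $U$ has the law of $\operatorname{Re}W$.

### 5.4 The contradiction

Let $Q$ be the covering square that contains $(X,u(X))$. Then $\mathsf H(Q)\le(3/2-\varepsilon_0)n\log4$. Put $s_i=\mathsf H(J_i\mid Q,\zeta)$. This sequence has increments in $[0,\log4]$, and $s_n\le\log2$. By (15),
$$s_{2n}\ge\mathsf H(J_{2n}\mid\zeta)-\mathsf H(Q)\ge(\tfrac12+\varepsilon_0)\,n\log4-3\log n .$$

Let $X'$ be the left endpoint of $J_j$, and put $Y=N(X-X')$. Because $\zeta$ is uniform, $Y$ is uniform on $[0,1]$ and independent of $(X,j)$. Fix $m$. Given $(j,\zeta,J_j)$, knowing $J_{j+m}$ is the same as knowing $D_m=\lfloor4^mY\rfloor$. Therefore
$$\mathsf H(D_m\mid j,\zeta,J_j,Q)=\frac1n\sum_{i=n}^{2n-1}(s_{i+m}-s_i)\ge\frac mn(s_{2n}-s_{n+m})\ge(1+2\varepsilon_0)\,m\log2-o(1). \tag{18}$$

Let $u_Q$ be the ordinate of the centre of $Q$, and put
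$$U^{(n)}=\operatorname{Re}W_j(X'),\qquad Z^{(n)}=2^j\big(u_Q-u(X')\big).$$
Both are functions of $(j,\zeta,J_j,Q)$. So the lower bound (18) also holds for $\mathsf H(D_m\mid U^{(n)},Z^{(n)})$.

By Lemma 7, applied for each fixed value of $Y$, the pair $(Y,U^{(n)})$ converges in law to an independent pair $(Y,U)$. Furthermore $Z^{(n)}-U^{(n)}(Y)=o_P(1)$, for the following reasons:

- replacing $u_Q$ by $u(X)$ costs at most $2^{j-2n}=o_P(1)$;
- the increments of $\gamma$ and $r$ contribute $O(2^j4^{-3j/4})$;
- $\gamma(X)\to1$, and the rescaled increments of $v$ are tight by (11);
- the contribution of $\mu_c$ is $o_P(1)$ by (16).

Hence $(D_m,U^{(n)},Z^{(n)})$ converges in law to $(D_m,U,U(Y))$.

For $D$ with values in a fixed finite set, $\mathsf H(D\mid V)$ is upper semicontinuous under convergence in law of $(D,V)$. Indeed, it is the infimum of $\mathbb E[-\log\pi(D\mid V)]$ over probability kernels $\pi$ that are continuous in $V$ and bounded away from zero. We conclude that
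$$\mathsf H(D_m\mid U,U(Y))\ge(1+2\varepsilon_0)\,m\log2\qquad\text{for every }m.$$
This contradicts Proposition 5. Theorem 3 follows, and with it Theorem 2. ∎
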